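\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the regularity of maximal distance minimizers in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal distance minimizer is a shortest closed connected set whose closed $r$-neighbourhood covers a given compact subset of $\R^n$. We give a short self-contained proof of the regularity theorem of Gordeev and Teplitskaya. Removing a point from a minimizer leaves at most three components, each has a one-sided tangent, and these tangents meet at angles of at least $2\pi/3$. A planar minimizer is a finite union of simple arcs whose one-sided tangents are continuous from the corresponding side.

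The proof uses two elementary modifications of the set, a zigzag and a bend, and applies to local minimizers as well.
\end{abstract}

\section{Introduction}

Fix a compact set $M\subset\R^n$ and a number $r>0$, and put
\[
F_M(\Sigma):=\sup_{y\in M}\dist(y,\Sigma).
\]
A closed connected set $\Sigma$ with $F_M(\Sigma)\le r$ is a \emph{(maximal distance) minimizer} if no other such set has smaller length $\Ha$. Miranda, Paolini and Stepanov~\cite{MPS} in the plane, and Paolini and Stepanov~\cite{PS} in $\R^n$, showed that minimizers exist, have no loops and are Ahlfors regular. See~\cite{CT} for a survey. Minimizers belong to the following wider class.

\begin{definition}\label{def:local}
A closed connected set $\Sigma$ of finite length with $F_M(\Sigma)\le r$ is a local minimizer if, for some $\eps_0>0$, every connected set $\Sigma'$ with $F_M(\Sigma')\le r$ and $\diam(\Sigma\triangle\Sigma')\le\eps_0$ has $\Ha(\Sigma')\ge\Ha(\Sigma)$.
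\end{definition}

Our subject is the main theorem of Gordeev and Teplitskaya~\cite{GT}, which extends the planar work~\cite{T19}. Tangent rays and one-sided tangents are recalled in Definition~\ref{def:tangent}.

\begin{theorem}\label{main}
Let $\Sigma$ be a minimizer or a local minimizer for a compact set $M\subset\R^n$ and $r>0$.
\begin{enumerate}
\item For every $x\in\Sigma$ the set $\Sigma\setminus\{x\}$ has at most three connected components, and each of them has a one-sided tangent at $x$. The tangents of different components form an angle of at least $2\pi/3$, and $\Sigma$ has no other tangent rays at $x$.
\item If $n=2$, then $\Sigma$ is a finite union of simple arcs and has finitely many points with three tangent rays. One-sided tangents are continuous from the corresponding side: if $\gamma$ is a simple arc in $\Sigma$ parametrized by length, then both one-sided derivatives $\gamma'_\pm(t)$ tend to $\gamma'_+(t_0)$ as $t\downarrow t_0$, and to $\gamma'_-(t_0)$ as $t\uparrow t_0$.
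\end{enumerate}
\end{theorem}

The proof in~\cite{GT} compares two notions of the order of a point, sorts the points of $\Sigma$ into non-energetic, isolated energetic and non-isolated energetic ones, and uses the structure of Steiner trees. In the plane it then determines the shape of the side branches, excludes them, and finally proves the continuity of tangents. We need none of this structure. We follow a single arc of $\Sigma$ and either replace a piece of it by a zigzag or bend it. In the plane we prove the continuity of tangents first. Finiteness follows at once, since an arc turns by $\pi/3$ at every branching point.

Our argument also supplies a step that appears to be missing from~\cite{GT}. In the proof of Corollary~3.10 there, the directions in which a component is seen from $x$ at consecutive dyadic scales are shown to differ by $o(1)$, and are then taken to converge. This needs a further reason: the curve with polar equation $\varphi=\sin\log\log(1/\rho)$ has the first property but no tangent at the origin. We prove in Proposition~\ref{prop:tangent} that the differences are summable.

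Several ingredients are borrowed. Lemma~\ref{lm:repair} is a form of Corollary~3.6 of~\cite{GT}, and Lemma~\ref{lm:loops} uses the coarea comparison of that paper; related repairs appear in~\cite{PS}. The angle computation is the classical one for Steiner trees~\cite{GP}. Lemmas~\ref{lm:bend} and~\ref{lm:liberman} are modelled on Liberman's lemma, which yields one-sided tangents of geodesics on convex surfaces~\cite{Lib,LP}. Analogous results for the average distance problem can be found in~\cite{BS,ST,OKK}. Whether a minimizer is a finite union of arcs for $n\ge3$ is listed as open in~\cite{T25}, and we do not address it.

Subsection~\ref{sub:facts} lists the standard facts that we quote. Section~\ref{sec:not} contains the definitions and the zigzag. The first part of Theorem~\ref{main} is proved in Section~\ref{sec:res}, and the second in Section~\ref{sec:plane}.

\subsection{Continua of finite length}\label{sub:facts}

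The diameter of a connected set does not exceed its length. A closed connected set $\Sigma\subset\R^n$ of finite length has the following properties.
\begin{itemize}
\item It is a continuous image of a segment~\cite[Theorem~4.4]{AO}. Hence it is compact and locally connected, and its connected relatively open subsets are arcwise connected~\cite[Chapter~VIII]{N}.
\item It satisfies the coarea inequality $\int_0^t\sharp(\Sigma\cap\partial B_s(x))\,ds\le\Ha(\Sigma\cap B_t(x))$, see~\cite[Theorem~1.1]{EH}.
\item If it has no loops (simple closed curves), then any two of its points are joined by a unique arc. In this case, for an arc $A\subset\Sigma$, the map sending $z\in\Sigma$ to the first point of $A$ on an arc from $z$ to $A$ is continuous, and is constant on each component of $\Sigma\setminus A$~\cite[Chapter~X]{N}.
\end{itemize}

\section{Notation and definitions}\label{sec:not}

From now on $\Sigma$ is a local minimizer with more than one point, rescaled so that $r=1$. We write $B_t(x)$ for the open ball and $e_1,\dots,e_n$ for the standard basis. The letter $C$ denotes positive constants that depend only on $n$ and may change from line to line.

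\begin{definition}\label{def:tangent}
A branch at $x\in\Sigma$ is a connected component of $\Sigma\setminus\{x\}$. The ray from $x$ with unit direction $\tau$ is a tangent ray if $(z_k-x)/|z_k-x|\to\tau$ for some sequence $z_k\to x$ in $\Sigma\setminus\{x\}$. It is the one-sided tangent of a branch $\Gamma$ if $x\in\overline\Gamma$ and this holds for every sequence $z_k\to x$ in $\Gamma$.
\end{definition}

\begin{definition}
A unit vector $\nu$ is a normal at $z\in\Sigma$ if the ball $B_{1/2}(z+\nu/2)$ misses $\Sigma$, that is,
\begin{equation}\label{eq:normal}
\ip{\nu}{w-z}\le|w-z|^2\qquad\text{for all }w\in\Sigma.
\end{equation}
A set serves this normal if it meets the closure of the ball, that is, contains a point $w$ with $\ip{\nu}{w-z}\ge|w-z|^2$.
\end{definition}

The set $M$ enters the proof only through the next lemma.

\begin{lemma}\label{lm:compare}
Let $\Sigma'$ be a compact connected set, let $x\in\Sigma\cap\Sigma'$, and let $\Sigma\triangle\Sigma'\subset B_\rho(x)$, where $\rho=\min(\eps_0,1)/2$. If $\Sigma'$ serves all normals at points of $\Sigma\setminus\Sigma'$, then $\Ha(\Sigma')\ge\Ha(\Sigma)$.
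\end{lemma}
\begin{proof}
It suffices to show that $\dist(y,\Sigma')\le1$ for $y\in M$. Let $z$ be a point of $\Sigma$ nearest to $y$; we may assume that $z\notin\Sigma'$. If $|y-z|\le1/2$, then $|y-x|\le1$. Otherwise put $\nu=(y-z)/|y-z|$. The ball $B_{1/2}(z+\nu/2)$ lies in $B_{|y-z|}(y)$, so $\nu$ is a normal at $z$, and a point serving it is within $|y-z|\le1$ of $y$.
\end{proof}

Every competitor below contains a fixed point $x$ and differs from $\Sigma$ only very close to $x$. So we only have to check that it is connected and serves the normals.

\begin{lemma}[Zigzag]\label{lm:zigzag}
For $p,q\in\R^n$ and $0<a\le1/(8n)$ there is a polygonal line $Z(p,q,a)$ from $p$ to $q$, of length at most $\sqrt{|p-q|^2+Ca^2}$, that serves a normal $\nu$ at $z$ whenever
\begin{equation}\label{eq:served}
\ip{\nu}{z-w}+2|z-w|^2\le a\qquad\text{for }w=p\text{ and for }w=q.
\end{equation}
\end{lemma}
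\begin{proof}
Divide $[p,q]$ into $2n+1$ equal parts, and shift the $2n$ division points by the $2n$ vectors $\pm2\sqrt n\,a\,e_i$. The edges of the resulting line are $\frac{q-p}{2n+1}+\zeta_j$, where $\sum\zeta_j=0$ and $|\zeta_j|\le Ca$. By the Cauchy--Schwarz inequality, the square of its length is at most $|p-q|^2+(2n+1)\sum|\zeta_j|^2$.

By convexity, the inequality in~\eqref{eq:served} holds for all $w\in[p,q]$. Some division point $w$ is shifted to a vertex $w'$ with $\ip{\nu}{w'-w}\ge2a$. Then
\[
\ip{\nu}{w'-z}\ge a+2|z-w|^2\ge2|w'-w|^2+2|z-w|^2\ge|w'-z|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:repair}
Let $x\in\Sigma$. As $t\to0$, there is a polygonal line $R_t\ni x$ of length $o(t)$ that serves all normals at points of $\Sigma\cap\overline{B_t(x)}$.
\end{lemma}
\begin{proof}
Let $\nu_k$ be normals at points $z_k\to x$, and let $\nu_k\to\nu$. Then $\nu$ is a normal at $x$, so
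\[
\ip{\nu_k}{z_k-x}\le\big(|\nu_k-\nu|+|z_k-x|\big)\,|z_k-x|.
\]
By compactness of the unit sphere, $\ip{\nu}{z-x}\le o(t)$ uniformly over all normals $\nu$ at points $z\in\overline{B_t(x)}$. Take $R_t=Z(x,x,a)$ with a suitable $a=o(t)$.
\end{proof}

\section{Results}\label{sec:res}

\begin{lemma}\label{lm:loops}
The set $\Sigma$ has no loops.
\end{lemma}
\begin{proof}
Let $x$ lie on a loop, and let $t_0$ be small. Choose $t\in(0,t_0]$ for which $k=\sharp(\Sigma\cap\partial B_t(x))$ is least. By the coarea inequality, $k$ is finite and $\Ha(\Sigma\cap B_t(x))\ge kt$. Every point of $\Sigma\setminus B_t(x)$ is joined within this set to one of the $k$ points on the sphere, and two of these points are joined to each other by a part of the loop. So we keep the set connected if we replace $\Sigma\cap B_t(x)$ by $R_t$ and $k-1$ radii. This saves at least $t-o(t)$, contrary to Lemma~\ref{lm:compare}.
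\end{proof}

\subsection{Technical results}

Fix $x\in\Sigma$ and a branch $\Gamma$ at $x$, and take $x$ as the origin. Let $\gamma\colon[0,T]\to\Sigma$ be a simple arc from $x$ to a point of $\Gamma$, parametrized by length. For $z\in\Sigma$ let $\gamma(d(z))$ be the first point of $\gamma$ on the way from $z$. The function $d$ is continuous, and $\Gamma=\{d>0\}$. For $0\le s<t\le T$ put
\[
P(s,t):=\{z: s<d(z)<t\},\qquad
m(s,t):=\frac{\gamma(t)-\gamma(s)}{t-s},\qquad
E(s,t):=\Ha(P(s,t))-|\gamma(t)-\gamma(s)|.
\]
Thus $P(s,t)$ is a piece of the arc with everything attached to it, $m$ is the mean velocity, and $E$ is the excess of length over the chord. Removing $P(s,t)$ from $\Sigma$ leaves two compact connected sets, one containing $\gamma(s)$ and the other $\gamma(t)$. The excess controls both the attached parts and the arc:
\begin{equation}\label{eq:excess}
|z-\gamma(d(z))|\le E(s,t)\ \text{ for }z\in P(s,t),\qquad
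\int_s^t|\gamma'-m(s,t)|^2=(t-s)\big(1-|m(s,t)|^2\big)\le2E(s,t).
\end{equation}

We want to show that $\theta(z):=z/d(z)$ has a limit as $z\to x$ in $\Gamma$. We abbreviate $\theta(\gamma(t))$ to $\theta(t)$ and put
\[
\Omega(s,t):=\diam\{\theta(z): s\le d(z)\le t\}.
\]

\begin{lemma}\label{lm:flat}
As $t\to0$, both $\Ha(P(0,t))$ and $|\gamma(t)|$ equal $t+o(t)$, and $\Omega(\lambda t,t)\to0$ for every fixed $\lambda\in(0,1)$. Moreover, $|\theta(z)|\to1$ as $d(z)\to0$.
\end{lemma}
\begin{proof}
The length $L=\Ha(P(0,t))$ tends to $0$, and $P(0,t)\subset\overline{B_L(x)}$. Replacing $P(0,t)$ by $[x,\gamma(t)]\cup R_L$ gives $L\le|\gamma(t)|+o(L)$. Since $|\gamma(t)|\le t\le L$, the first claim follows. Hence $E(0,t)=o(t)$, and~\eqref{eq:excess} gives $|z-d(z)\theta(t)|=o(t)$ uniformly on $P(0,t)$. This implies the other claims.
\end{proof}

\begin{lemma}\label{lm:excess}
Let $t$ be small, let $0<s\le t/2$, and put $b=\Omega(s,2t)+\sqrt t$. Then
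\begin{enumerate}
\item[(i)] $|\ip{\nu}{\theta(w)}|\le Cb$ whenever $\nu$ is a normal at $z$ and $d(z),d(w)\in[s,t]$;
\item[(ii)] $E(s,t)\le Cb^2t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=d(z)$. Apply~\eqref{eq:normal} to the points $x$ and $\gamma(2\sigma)$ and divide by $\sigma$:
\[
\ip{\nu}{\theta(z)}\ge-C\sigma,\qquad\ip{\nu}{2\theta(2\sigma)-\theta(z)}\le C\sigma.
\]
Both $\theta(2\sigma)$ and $\theta(w)$ are within $b$ of $\theta(z)$, which gives (i). By (i), the zigzag $Z(\gamma(s),\gamma(t),Cbt)$ serves all normals at points of $P(s,t)$. Replacing $P(s,t)$ by it, we get $\Ha(P(s,t))^2\le|\gamma(t)-\gamma(s)|^2+Cb^2t^2$. As $\Ha(P(s,t))\ge t/2$, this gives (ii).
\end{proof}

Our second modification is the \emph{bend}. Given nodes $0<t_1<t_2<t_3<T$, let $\phi$ be the tent function that equals $1$ at $t_2$, vanishes outside $(t_1,t_3)$, and is affine on $[t_1,t_2]$ and $[t_2,t_3]$. Then
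\begin{equation}\label{eq:tent}
\int\phi'\gamma'=m(t_1,t_2)-m(t_2,t_3).
\end{equation}
For a Lipschitz map $Y\colon[0,T]\to\R^n$ put $X=\phi Y$. The continuous map $z\mapsto z+X(d(z))$ moves only points of $P(t_1,t_3)$, and translates each of the countably many components of $\Sigma\setminus\gamma$. Since $|\gamma'+X'|\le\frac12(1+|\gamma'+X'|^2)$, it increases the length by at most
\begin{equation}\label{eq:bend}
\int\ip{\gamma'}{X'}+\frac12\int|X'|^2.
\end{equation}

A small bend in a direction that makes an acute angle with all normals keeps them served. The next lemma allows slightly obtuse angles. To compensate, we also amplify the deviation of $\gamma$ from a straight line, and we serve the normals that gain too little from this by a short zigzag near $x$.

\begin{lemma}\label{lm:bend}
Let $0<\eps\le1/6$, and let $e$ be a unit vector such that $\ip{\nu}{e}\ge-\eps^3$ for all normals $\nu$ at points of some neighbourhood of $x$. Then for all sufficiently small $t$ and all $s\in[t/8,t/2]$,
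\[
\ip{\theta(s)-\theta(t)}{e}\ge-C\eps b,\qquad\text{where } b=\Omega(\eps^2t,2t)+\sqrt t.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:flat} we may assume that $t\le b^2$ and $b\le\eps^4$. Put $t_0=\eps^2t$, $t_1=2t_0$ and $u(\sigma)=\gamma(\sigma)-\sigma\theta(2t)$. On $[t_1,t]$ we have $|u|\le bt$, so $|m(t_1,t)-\theta(2t)|\le Cb$. Therefore~\eqref{eq:excess} and Lemma~\ref{lm:excess}(ii) give
\begin{equation}\label{eq:u}
\int_{t_1}^t|u'|^2\le Cb^2t.
\end{equation}
Bend $\Sigma$ with the nodes $t_1,s,t$ and
\[
Y=\eps bt\,e+\eps^2u,
\]
and replace $P(t_0,t_1)$ by $Z=Z(\gamma(t_0),\gamma(t_1),a)$, where $a=C\eps^2bt$ with $C$ large enough. The new set is connected.

\emph{All normals are served.} Let $\nu$ be a normal at a point $z$ with $\sigma=d(z)\in(t_0,t)$. By Lemma~\ref{lm:excess}(i), the numbers $|\ip{\nu}{\gamma(t_0)}|$ and $|\ip{\nu}{\gamma(t_1)}|$ are at most $C\eps^2bt$. Also $t^2\le\eps^2bt$. So, by~\eqref{eq:served}, the zigzag $Z$ serves $\nu$ as soon as
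\begin{equation}\label{eq:low}
\ip{\nu}{z}\le C\eps^2bt.
\end{equation}
For $\sigma\le t_1$ this holds by Lemma~\ref{lm:excess}(i), so let $\sigma>t_1$. If $\ip{\nu}{u(\sigma)}\ge2\eps^2bt$, then
\[
\ip{\nu}{Y(\sigma)}\ge\eps^4bt\ge(bt)^2\ge|Y(\sigma)|^2,
\]
and $\nu$ is served by the image $z+\phi(\sigma)Y(\sigma)$ of $z$. Otherwise write $z=(z-\gamma(\sigma))+u(\sigma)+\frac{\sigma}{2t}\gamma(2t)$. Estimating the first term by~\eqref{eq:excess} and Lemma~\ref{lm:excess}(ii), and the last by~\eqref{eq:normal}, we get
\[
\ip{\nu}{z}\le Cb^2t+2\eps^2bt+\frac{\sigma}{2t}\big(\ip{\nu}{z}+Ct^2\big).
\]
Since $\sigma/(2t)\le1/2$, this implies~\eqref{eq:low}.

\emph{The change of length.} The zigzag is longer than $P(t_0,t_1)$ by at most $Ca^2/t_0\le C\eps^2b^2t$. Since $|\phi'|\le C/t$, inequality~\eqref{eq:u} gives $\int|(\phi u)'|^2\le Cb^2t$. As $\gamma'-u'$ is constant, it follows that
\[
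\int\ip{\gamma'}{(\phi u)'}=\int\ip{u'}{(\phi u)'}\le Cb^2t,\qquad\int|(\phi Y)'|^2\le C\eps^2b^2t.
\]
Now Lemma~\ref{lm:compare}, \eqref{eq:tent} and~\eqref{eq:bend} give $0\le\eps bt\,\ip{m(t_1,s)-m(s,t)}{e}+C\eps^2b^2t$. It remains to note that
\[
m(t_1,s)-m(s,t)=\frac{t}{t-s}\big(\theta(s)-\theta(t)\big)+\frac{t_1}{s-t_1}\big(\theta(s)-\theta(t_1)\big),
\]
where the last term has norm at most $C\eps^2b$.
\end{proof}

\subsection{Tangent rays}

\begin{proposition}\label{prop:tangent}
As $z\to x$ in $\Gamma$, the vector $\theta(z)$ tends to a unit vector $\tau$. Thus $\gamma'_+(0)=\tau$, and $\Gamma$ has a one-sided tangent with direction $\tau$.
\end{proposition}
\begin{proof}
For $k\ge k_0$, with $k_0$ large, put
\[
I_k=[2^{-k-1},2^{-k}],\qquad\omega_k=\Omega(2^{-k-1},2^{-k})+2^{-k/2},\qquad S_N=\sum_{k\le N}\omega_k.
\]
It suffices to show that $S_N$ is bounded, so suppose that $S_N\to\infty$. Since $\omega_k\to0$ by Lemma~\ref{lm:flat}, omitting finitely many terms or shifting the index by a fixed amount changes $S_N$ only by $o(S_N)$. Let $\osc_k(v)$ be the oscillation of $t\mapsto\ip{\theta(t)}{v}$ on $I_k$. Then
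\[
Q(v):=\limsup_{N\to\infty}\frac1{S_N}\sum_{k\le N}\osc_k(v)\le|v|
\]
is a seminorm on $\R^n$. It measures the share of the total oscillation that takes place in the direction $v$.

\emph{Step 1: $Q$ is not identically zero.} By~\eqref{eq:excess} and Lemma~\ref{lm:excess}(ii), applied to $P(2^{-k-2},2^{-k+1})$,
\[
\omega_k\le\sum_{i=1}^n\osc_k(e_i)+C(\omega_{k-2}+\dots+\omega_{k+1})^2+2^{-k/2}.
\]
The last two terms add up over $k\le N$ to $o(S_N)$. Hence $\sum_iQ(e_i)\ge1$.

\emph{Step 2: $Q(\theta(t))\le Ct^{1/4}$ for small $t$.} Fix $p=\gamma(t)$. By~\eqref{eq:normal}, every normal $\nu$ at a point close enough to $x$ has $\ip{\nu}{p}\le2|p|^2$. So Lemma~\ref{lm:bend} applies with $e=-p/|p|$ and $\eps=(2|p|)^{1/3}$. Put $f(\sigma)=\ip{\theta(\sigma)}{e}$ and $J=\lceil2\log_2(1/\eps)\rceil$. Applying the lemma to a point of $I_k$ and a point of $I_{k+2}$, we get for large $k$
\[
\osc_k(e)=\max_{I_k}f-\min_{I_k}f\le\min_{I_{k+2}}f-\min_{I_k}f+C\eps(\omega_{k-1}+\dots+\omega_{k+J}).
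\]
The differences of minima telescope, and $f$ is bounded. Hence $Q(e)\le C\eps(J+2)\le C\eps^{3/4}\le Ct^{1/4}$.

\emph{Step 3.} Let $W$ be the orthogonal complement of the kernel of $Q$. By Step~1 there is a nonzero $v\in W$. Since $Q$ is a norm on $W$, Step~2 shows that the projection of $\theta(t)$ onto $W$ is $O(t^{1/4})$. Thus $\osc_k(v)=O(2^{-k/4})$ is summable, and $Q(v)=0$. This is impossible for a nonzero $v\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
Every branch at $x$ has a one-sided tangent by Proposition~\ref{prop:tangent}. Take two branches, with arcs $\gamma_1,\gamma_2$ and tangent directions $\tau_1,\tau_2$, and put $w=\tau_1+\tau_2$. Fix $\lambda>0$. Remove the piece $P(0,t)$ from both branches, join the point $\lambda tw$ by segments to $x$, $\gamma_1(t)$ and $\gamma_2(t)$, and add $R_{2t}$. Letting $t\to0$ in Lemma~\ref{lm:compare}, we obtain
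\[
2\le\lambda|w|+|\tau_1-\lambda w|+|\tau_2-\lambda w|=2+\lambda(|w|-|w|^2)+O(\lambda^2).
\]
Hence $|w|\le1$, that is, $\ip{\tau_1}{\tau_2}\le-1/2$. For any $k$ branches this gives
\[
0\le|\tau_1+\dots+\tau_k|^2\le k(3-k)/2.
\]
So there are at most three branches, and if there are three, all the angles equal $2\pi/3$. Finally, a sequence defining a tangent ray has a subsequence in one branch, so the ray is the one-sided tangent of that branch.
\end{proof}

\section{Planar results}\label{sec:plane}

We keep the notation of Section~\ref{sec:res}. When no normal obstructs the bend, it gives an exact inequality.

\begin{lemma}\label{lm:liberman}
Let $0<t_1<t_2<t_3$ be small, and let $e$ be a unit vector such that $\ip{\nu}{e}\ge c_0>0$ for all normals $\nu$ at points of $P(t_1,t_3)$. Then $\ip{m(t_1,t_2)}{e}\ge\ip{m(t_2,t_3)}{e}$.
\end{lemma}
\begin{proof}
Bend $\Sigma$ with $Y=\delta e$, where $0<\delta\le c_0$. Each normal is served by the image of its base point. By~\eqref{eq:tent} and~\eqref{eq:bend}, $0\le\delta\ip{m(t_1,t_2)-m(t_2,t_3)}{e}+O(\delta^2)$. Let $\delta\to0$.
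\end{proof}

\begin{proposition}\label{prop:strict}
If $n=2$, then $m(s,t)\to\tau$ as $t\to0$, uniformly in $s\in(0,t)$.
\end{proposition}

The idea is that a deviation from $\tau$ forces two almost opposite normals close to each other. They confine a much longer piece of $\Sigma$ to a thin strip, where a zigzag is shorter.

\begin{proof}
Suppose that $m(s_k,t_k)\to\tau^*\ne\tau$ for some $0<s_k<t_k\to0$. Since $|\tau^*|\le1$, we can choose a unit vector $v$, close to $-\tau$ but not parallel to it, and a number $\kappa<0$ with
\[
\ip{\tau}{v}<\kappa<\ip{\tau^*}{v}.
\]
Put $c=\kappa-\ip{\tau}{v}\in(0,1)$, and let $h$ be the unit vector orthogonal to $\tau$ with $\ip{h}{v}>0$. By Lemma~\ref{lm:excess}(i), every normal at $z\in\Gamma$ equals $\pm h+o(1)$ as $d(z)\to0$. This is the only place where we use $n=2$.

\emph{Step 1: two opposite normals.} The function $f(t)=\ip{\gamma(t)}{v}-\kappa t$ equals $-ct+o(t)$, so it is negative on some interval $(0,T_0]$. For large $k$ we have $f(s_k)<f(t_k)$. Let $\beta=\beta_k$ be a maximum point of $f$ on $[s_k,T_0]$, and let $\alpha=\alpha_k$ be a minimum point of $f$ on $[0,\beta]$. Then
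\[
f(\alpha)\le f(s_k)<f(t_k)\le f(\beta).
\]
As $k\to\infty$, it follows that $\beta\to0$ and that $\ell:=\beta-\alpha$ is positive and $o(\beta)$. By the choice of $\alpha$ and $\beta$,
\begin{equation}\label{eq:slopes}
\ip{m(\alpha-\ell,\alpha)}{v}\le\kappa,\qquad\ip{m(\alpha,\beta)}{v}>\kappa,\qquad\ip{m(\beta,\beta+\ell)}{v}\le\kappa.
\end{equation}
Thus the conclusion of Lemma~\ref{lm:liberman} fails for the nodes $\alpha-\ell,\alpha,\beta$ with $e=v$, and for the nodes $\alpha,\beta,\beta+\ell$ with $e=-v$. Hence $P(\alpha-\ell,\beta+\ell)$ contains a point with a normal $-h+o(1)$ and a point with a normal $h+o(1)$. Let $L$ be the length of this piece. Then $L\ge3\ell$, and $L=o(\beta)$ by Lemma~\ref{lm:flat}.

\emph{Step 2: the zigzag.} Fix $K\ge1$ and put
\[
s=\alpha-KL,\qquad t=\alpha+KL,\qquad\Lambda=\Ha(P(s,t)),\qquad g=\gamma(t)-\gamma(s).
\]
Then $\Lambda\ge2KL$ and $\Lambda\to0$ as $k\to\infty$. The two points from Step~1 are at most $L$ apart. By~\eqref{eq:normal}, their normals confine $P(s,t)$ to a closed strip parallel to $\tau$ of width $L+o(\Lambda)$. Since all normals on $P(s,t)$ are $\pm h+o(1)$, they are served by $Z(\gamma(s),\gamma(t),a)$ with some $a=L+o(\Lambda)$. Replacing $P(s,t)$ by this zigzag gives
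\[
\Lambda^2\le|g|^2+Ca^2\le\ip{g}{\tau}^2+Ca^2.
\]
As $|g|\le2KL$, we first deduce that $\Lambda=O(L)$. So $a\le2L$ for large $k$, and
\begin{equation}\label{eq:upper}
\Lambda-|\ip{g}{\tau}|\le CL^2/\Lambda\le CL/K.
\end{equation}

On the other hand, by~\eqref{eq:slopes} and $\kappa<0$, we have $|m(\alpha,\beta)-\tau|\ge c$ and $|m(\beta,\beta+\ell)+\tau|\ge c$. The part of $P(s,t)$ outside $\gamma$ has length $\Lambda-(t-s)\ge L-3\ell$. So for either sign
\[
\Lambda\mp\ip{g}{\tau}=\Lambda-(t-s)+\frac12\int_s^t|\gamma'\mp\tau|^2\ge L-3\ell+\frac{c^2\ell}2\ge\frac{c^2L}6.
\]
This contradicts~\eqref{eq:upper} if $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
The derivatives $\gamma'_\pm(t)$ exist by Proposition~\ref{prop:tangent}, applied at the point $\gamma(t)$. By Proposition~\ref{prop:strict}, both tend to $\gamma'_+(0)$ as $t\to0$. Since $x$ and $\gamma$ are arbitrary, this is the asserted continuity.

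If $d(z)=t\in(0,T)$ for some $z\notin\gamma$, then there are three branches at $\gamma(t)$. The angle between $\gamma'_+(t)$ and $-\gamma'_-(t)$ then equals $2\pi/3$, so $|\gamma'_+(t)-\gamma'_-(t)|=1$. This is impossible for small $t$, and hence $\Gamma$ coincides with $\gamma$ near $x$. Thus every $x\in\Sigma$ has a neighbourhood in $\Sigma$ that is a union of at most three simple arcs and contains no point with three tangent rays, except possibly $x$. Finitely many such neighbourhoods cover $\Sigma$.
\end{proof}

\end{document}
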